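\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\us}{\underline{s}}
\newcommand{\ue}{\underline{e}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{Lattice paths with aperiodic boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lattice paths kept to the left of an ultimately periodic boundary are known
to have an algebraic generating function. We show that this is one half of a
dichotomy. If the boundary is nearly straight but not ultimately periodic,
then the generating function cannot be continued across any point of its
circle of convergence. For arbitrary boundaries this statement is false, and
we prove a sharp replacement: a convergent generating function extends to a
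sector of opening greater than $\pi$ at its dominant singularity if and only
if the boundary is ultimately periodic. The proof has two stages. A coupling
of random paths shows that analytic continuation forces long periodic
stretches in the boundary. An Appell relation is then used to show that one
of these stretches never ends.
\end{abstract}

\section{Paths and their boundaries}

A {\sl boundary} is a non-decreasing sequence $\us=(s_0,s_1,\ldots)$ of
positive integers. Consider a path from the origin with unit north and east
steps, and let $x_0\le x_1\le\cdots\le x_{n-1}$ be the abscissas of its north
steps. It is an {\sl $\us$-lattice path} if $x_i<s_i$ for every $i.$ We write
$\LP_n(\us),$ or just $L_n,$ for the number of such sequences of length $n.$
We put
$$
F(z)=\sum_{n=0}^\infty \LP_n(\us)\,z^n
$$
and denote the radius of convergence of $F$ by $\rho.$

The {\sl increments} of $\us$ are the numbers $d_n=s_{n+1}-s_n,$ and $\us$ is
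{\sl ultimately periodic} if its increments are. (This includes the bounded
boundaries, for which $F$ is rational.) Kung, de Mier, Sun and Yan
\cite[Theorem 1.1]{KMSY}, extending a theorem of de Mier and Noy
\cite{deMier}, proved that $F$ is algebraic when $\us$ is ultimately periodic.
Later papers treat other steps \cite{KM} and the asymptotics for lines of
rational slope \cite{BW}. It is asked in \cite{KMSY} what can be said about $F$ for
a line of irrational slope, and whether an aperiodic boundary can have an
algebraic generating function.

We say that $\us$ has {\sl mean width} $\gamma$ if $s_n/n\to\gamma<\infty.$
We call it {\sl nearly straight} if, for some $\gamma\ge0,$
$$
\sum_{m=1}^\infty\frac{\Delta(m)}{m^2}<\infty,\qquad\mbox{where}\quad
\Delta(m)=\limsup_{n\to\infty}|s_{n+m}-s_n-\gamma m|.
$$
This allows $\Delta(m)$ to be as large as $m/(\log m)^{1+\eps}.$ For instance,
$\Delta$ is bounded for ultimately periodic boundaries, for the boundary whose
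increments form the Thue--Morse sequence, and for every boundary
$s_n=g(n)+O(1)$ such that $g'(x)$ has a finite limit at infinity. The last
class contains all lines of irrational slope. Our first theorem is an analog
for lattice paths of Szeg\H{o}'s theorem on power series with finitely many
different coefficients.

\begin{thm}\label{Main}
Let $\us$ be a nearly straight boundary. Either $\us$ is ultimately periodic
and $F$ is algebraic, or every point of the circle $|z|=\rho$ is a singular
point of $F.$
\end{thm}

In the second case the circle is a {\sl natural boundary} of $F.$ One would
like the same dichotomy whenever $\rho>0,$ that is, whenever $s_n=O(n).$ We
show in Theorem \ref{Example} that it is false. There are aperiodic boundaries
for which $\rho=1/2$ and $F$ is holomorphic in
$\{|z|<1,\ \mathrm{Re}\,z<1/2\}.$ The next theorem needs no regularity
hypothesis, and these examples show that its constant $\pi/2$ is best possible.

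\begin{thm}\label{Sector}
Let $\us$ be any boundary. Then $\us$ is ultimately periodic if and only if
$\rho>0$ and $F$ continues analytically to a sector
$$
0<|z-\rho|<r,\qquad |\arg(\rho-z)|<\alpha
$$
with $r>0$ and $\alpha>\pi/2.$
\end{thm}

Thus the continuation hypothesis of singularity analysis holds only for
ultimately periodic boundaries. In particular, no other boundary has an
algebraic, or a convergent D-finite, generating function. Between the two
theorems we have the following.

\begin{thm}\label{Mean}
Consider the boundaries which have a mean width and are not ultimately
periodic.

{\rm (a)} For each of them, every open arc of $|z|=\rho$ containing $\rho$
contains uncountably many singular points of $F.$

{\rm (b)} For all but countably many of them, the circle is a natural boundary.
\end{thm}

When $\rho=1,$ these results follow from the P\'olya--Carlson theorem, but
that theorem does not apply when $\rho<1.$ Our proofs start from renormalized
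limits of the coefficients of $F.$ This method is due to Agmon \cite{Agmon},
and we follow the point of view of Breuer and Simon \cite{BS}. It faces two
obstacles here. The ratio $L_{n+1}/L_n$ depends on the whole past of the
boundary, and a limit cannot detect sparse changes in the boundary. The first
is overcome by a uniqueness theorem for infinite paths, and the second by the
Appell relation used in \cite{Gessel,KMSY}.

Section 2 sets up a recursion for the path counts, and Section 3 proves the
uniqueness theorem. The limits are constructed in Section 4. In Section 5 we
extract periodic stretches from them and show that such a stretch can end only
after an exponential drop in $L_n\rho^n.$ We rule out this drop for nearly
straight boundaries in Section 6, and under local hypotheses at $\rho$ in
Section 7. Section 8 contains the counterexample and the proof of Theorem
\ref{Mean}(b), and Section 9 lists what remains open.

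Background on the classical theorems of Szeg\H{o}, P\'olya--Carlson, Riesz and
Ostrowski can be found in \cite[Chapter 11]{Remmert}. A family of functions is
{\sl locally bounded} if it is uniformly bounded on compact sets. Besides
standard function theory, we use three results.

\smallskip\noindent
{\sl Levinson's theorem} \cite{Levinson}. Let $\Theta:(0,\eta)\to[e,\infty)$
be non-increasing, with $\int_0^\eta\log\log\Theta<\infty.$ The holomorphic
functions on the square $|x|,|y|<\eta$ which satisfy
$|g(x+iy)|\le\Theta(|x|)$ for $x\ne0$ form a locally bounded family.

\smallskip\noindent
{\sl Loomis's theorem} \cite{Loomis}. If $(b_m)_{m\in\mathbb Z}$ is bounded
and the distribution $\sum b_me^{im\theta}$ has countable support, then
$(b_m)$ is almost periodic.

\smallskip\noindent
{\sl Fekete's theorem} \cite[Section 5.5]{Ransford}. If a non-empty compact
set has capacity zero, in particular if it is countable, then for every
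$\eps>0$ some non-constant monic polynomial $P$ with all its zeros in the set
satisfies $|P|<\eps^{\deg P}$ there.

\section{Profiles and recursions}

Let $\rho_\gamma=\gamma^\gamma/(1+\gamma)^{1+\gamma},$ with $\rho_0=1.$

\begin{lem}\label{Growth}
We have $\rho\le1,$ and $\rho>0$ if and only if $s_n=O(n).$ If $\us$ has mean
width $\gamma,$ then $L_n^{1/n}\to1/\rho_\gamma.$
\end{lem}

{\it Proof.} The inequalities
\begin{equation}\label{binom}
1\le L_n\le\binom{n+s_n-1}{n}\le L_{2n}
\end{equation}
give everything except the lower bound on $L_n^{1/n}$ when $\gamma>0.$ Let
$l/k<\gamma.$ A sufficiently long initial run of north steps may be followed
by any number of blocks, each having $k$ north and $l$ east steps in arbitrary
order. Hence $\liminf L_n^{1/n}\ge\binom{k+l}{k}^{1/k}.$ Now let $k\to\infty$
and $l/k\to\gamma.$ \hfill $\Box$

\medskip
A {\sl profile} is a summable sequence $1=f(0)\ge f(1)\ge\cdots\ge0$ whose
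ratios $R_f(j)=f(j+1)/f(j)$ are non-increasing. Here $R_f(j)=0$ if $f(j)=0.$
We write $f\preceq g$ if $R_f(j)\le R_g(j)$ for all $j,$ and we put
$$
|f|=\sum_jf(j),\qquad
\lambda(f)=\lim_{j\to\infty}R_f(j)=\inf_{j\ge1}f(j)^{1/j}<1.
$$
Every profile satisfies
\begin{equation}\label{decay}
f(j)\le f(J)^{j/J}\qquad(j\ge J\ge1).
\end{equation}
Since $f(J)\le|f|/J,$ the profiles with $|f|\le C$ decay exponentially at a
uniform rate. They form a compact subset of $\ell^1.$

For an integer $d\ge0,$ define
$$
(U_df)(j)=\frac1{|f|}\sum_{i\ge\max(0,\,j-d)}f(i).
$$
The first $d$ ratios of $U_df$ equal $1,$ and the others are
$$
R_{U_df}(d+j)=1-\frac1{1+R_f(j)+R_f(j)R_f(j+1)+\cdots}.
$$
Therefore $U_d$ maps profiles to profiles and preserves both $\lambda$ and the
order $\preceq.$ It is continuous on the compact sets just described, and
\begin{equation}\label{mass}
|U_df|=d+|U_0f|.
\end{equation}

Let $L_nf_n(j)$ be the number of $\us$-lattice paths ending at $(s_n-1-j,n).$
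Sorting paths by their last north step gives
$$
f_{n+1}=U_{d_n}f_n,\qquad L_{n+1}=|f_n|L_n.
$$
The first equation also holds for $n=-1$ if we set $s_{-1}=1$ and
$f_{-1}=(1,0,0,\ldots).$ So every $f_n$ is a profile. Next, fix $n$ and put
$e_m=s_{n+m}-s_n.$ Cutting a path at the point $(s_n-c,n)$ where it first
reaches height $n,$ we obtain
\begin{equation}\label{cut}
\frac{L_{n+m}}{L_n}=\sum_{c\ge1}\bigl(f_n(c-1)-f_n(c)\bigr)\LP_m(c+\ue)
\ \ge\ \LP_m(1+\ue).
\end{equation}
Finally, if $\us$ and $\us^*$ first differ at the index $n,$ then counting the
choices for $x_n$ shows that their generating functions satisfy
\begin{equation}\label{first}
F(z)-F^*(z)=(s_n-s_n^*)L_nz^{n+1}+O(z^{n+2}).
\end{equation}

\section{Paths with an infinite past}

A {\sl history} is a sequence $H=(u_m,h_m)_{m\in\mathbb Z}$ of non-negative
integers $u_m,$ again called increments, and profiles $h_m$ such that
$h_{m+1}=U_{u_m}h_m.$ The number $\lambda(h_m)$ is the same for all $m,$ and we
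call it $\lambda(H).$ We show that this one number and the past increments
determine the profiles.

\begin{thm}\label{Unique}
Let $H$ and $H'$ be histories with $\lambda(H)=\lambda(H')$ and $u_m=u'_m$ for
all $m<0.$ Suppose that $\liminf_{m\to\infty}(u_{-1}+\cdots+u_{-m})/m>0.$ Then
$h_m=h'_m$ for all $m\le0.$
\end{thm}

{\it Proof.} By shifting, it is enough to treat $m=0.$ Put
$\lambda=\lambda(H).$ All the numbers $h_m(j)$ are positive, because $U_d$
lengthens a finite support by $d.$ Define $\sigma_m$ by $\sigma_0=0$ and
$\sigma_{m+1}-\sigma_m=u_m,$ and let $\mathcal R$ be the set of lattice points
$(x,m)$ with $m\le0$ and $x\le\sigma_m.$ Put
$$
N(x,m)=\frac{h_m(\sigma_m-x)}{|h_m|\,|h_{m+1}|\cdots|h_{-1}|}
$$
on $\mathcal R,$ and $N=0$ elsewhere. Then $N(x,m)=N(x-1,m)+N(x,m-1)$ on
$\mathcal R.$

Fix $j\ge0$ and start a random path at $(-j,0).$ From $(x,m)$ it steps west
with probability $N(x-1,m)/N(x,m)=R_{h_m}(\sigma_m-x),$ and south otherwise.
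It stays in $\mathcal R,$ and the probability of an initial segment lying in
$\mathcal R$ depends only on its endpoint. Let $\pi_i$ be the probability that
step $i$ goes west, and let $W_M$ be the number of west steps among the first
$M.$ Note that $\pi_1=R_{h_0}(j).$

Moving $r$ specified west steps to the beginning of a path keeps it in
$\mathcal R$ and does not change its endpoint. So the probability that $r$
specified steps all go west is at most the probability $h_0(j+r)/h_0(j)$ that
the first $r$ steps do. Hence
$$
\mathbb E\binom{W_M}{r}\le\binom Mr\frac{h_0(j+r)}{h_0(j)}.
$$
By Jensen's inequality, $\limsup_M(\mathbb EW_M/M)^r\le h_0(j+r)/h_0(j).$
Taking $r$-th roots and letting $r\to\infty,$ we get
\begin{equation}\label{drift}
\limsup_{M\to\infty}\frac{\pi_1+\cdots+\pi_M}{M}\le\lambda.
\end{equation}
Since the path stays in $\mathcal R,$ the hypothesis on the increments keeps
$W_M/M$ bounded away from zero for large $M.$ Thus $\lambda>0.$

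Now fix $M.$ Let $g_{-M}(i)=\lambda^i$ and $g_{m+1}=U_{u_m}g_m$ for
$-M\le m<0.$ Then $g_m\preceq h_m,$ and all ratios of $g_m$ are at least
$\lambda.$ Using $g_m$ in place of $h_m,$ define a second random path of $M$
steps from $(-j,0),$ with probabilities $\pi_i^*\ge\lambda.$ After the same
number of steps, the two paths lie on the same antidiagonal. When they are at
the same point, the first is at least as likely to step west. We can therefore
couple them so that the second is always weakly to the right of the first.

A south step followed by a west step can always be interchanged without
changing the probability of the path. Therefore $\pi_i-\pi_{i+1}$ is the
probability that steps $i$ and $i+1$ go round a corner of $\mathcal R,$ by
which we mean that they are
$$
(x,m)\to(x-1,m)\to(x-1,m-1)\qquad\mbox{with }(x,m-1)\notin\mathcal R.
$$
The same holds for the second path. Each of these three points is the
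rightmost point of $\mathcal R$ on its antidiagonal. So whenever the first
path goes round a corner, the second does too. It follows that
$\pi_i-\pi_i^*$ is non-decreasing in $i,$ and
$$
0\le\pi_1-\pi_1^*\le\frac1M\sum_{i=1}^M(\pi_i-\pi_i^*)
\le\frac1M\sum_{i=1}^M\pi_i-\lambda.
$$
By \eqref{drift}, $\pi_1^*\to R_{h_0}(j)$ as $M\to\infty.$ But $\pi_1^*$
depends only on $j,$ $M,$ $\lambda$ and the past increments. Hence $h_0$ and
$h_0'$ have the same ratios. \hfill $\Box$

\section{Peaks and tails}

In Sections 4--7 we assume that $\rho>0.$ Put $a_n=L_n\rho^n,$ with $a_n=0$
for $n<0,$ and $A(z)=F(\rho z).$ Note that $a_{n+1}\ge\rho a_n.$ Let $\Omega$
be the largest domain, star-shaped about $0,$ to which $A$ continues. The
points of the unit circle outside $\Omega$ are the singular points of $A$ on
that circle, and we call this set $E.$ Define
$$
T_n(z)=\sum_{m\ge0}\frac{a_{n+m}}{a_n}z^m,\qquad
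T_n^-(z)=\sum_{m<0}\frac{a_{n+m}}{a_n}z^m.
$$
The function $T_n$ is holomorphic on $\Omega,$ and
\begin{equation}\label{split}
T_n(z)+T_n^-(z)=\frac{A(z)}{a_nz^n}.
\end{equation}
A sequence of integers $n\to\infty$ is a {\sl peak sequence} if, along it,
$\log a_n=o(n),$ the $T_n$ are locally bounded on $\Omega,$ and the $T_n^-$
are locally bounded on $|z|>1.$ We omit the index of such sequences. The
letter $C$ denotes constants, which may change from line to line.

The next lemma is a variant of Agmon's theorem \cite{Agmon}. We give a proof
because we need to control the position of the peaks.

\begin{lem}\label{Peaks}
Let $N\to\infty$ along a sequence with $\log a_N=o(N).$ Then there is a peak
sequence $n\sim N$ such that $\limsup a_{n+m}/a_n\le1$ for every integer $m.$
\end{lem}

{\it Proof.} Choose positive integers $p$ such that $\delta=p/N$ tends to zero
slowly enough to have
$$
a_N\ge e^{-\delta^2N},\qquad a_k\le e^{\delta^2\max(k,N)}\quad\mbox{for all }k.
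$$
Let $k=n$ maximize $a_kk^pe^{-\delta k}.$ Comparison with $k=N$ shows that
$a_n\ge a_N$ and that $x=n/N$ satisfies
$x-1-\log x\le\delta(1+\max(x,1)).$ So $n\sim N$ and $\log a_n=o(n).$ By
maximality,
$$
\beta_m=\frac{a_{n+m}}{a_n}\Bigl(1+\frac mn\Bigr)^pe^{-\delta m}\le1
\qquad(m\ge-n).
$$
Use this for $m\ge-n/2,$ and the choice of $\delta$ for $m<-n/2.$ For large
$N$ we obtain $a_{n+m}\le a_ne^{3\delta|m|}$ for all $m.$ Together with
\eqref{split}, this proves everything except the boundedness of $T_n$ near a
point $z_0\in\Omega$ with $|z_0|=1.$

Write $z=z_0e^w,$ and choose $\eta>0$ so that $z\in\Omega$ for $|w|\le3\eta.$
Let $\Phi(z)=\sum_{m\ge0}\beta_mz^m$ and $D=z\,d/dz.$ Then
$$
\Phi(z)+\sum_{m=-n}^{-1}\beta_mz^m
=\frac{z^{-n}(D^pA)(ze^{-\delta})}{a_nn^pe^{-\delta n}},
$$
so $\Phi$ continues to $|w|\le\eta.$ The denominator is at least
$a_NN^pe^{-p}\ge(N/e^2)^p.$ By Cauchy's estimate, the right side is at most
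$C(e^2\delta/\eta)^p\le C$ when $|w|\le\eta$ and $\mathrm{Re}\,w>0.$ Since
$0\le\beta_m\le1,$ it follows that $|\Phi|\le C/|\mathrm{Re}\,w|$ on both
sides of the imaginary axis. We now use a device of M.~Riesz. On $|w|=\eta$ we
have $|w^2+\eta^2|=2\eta|\mathrm{Re}\,w|.$ The maximum principle for
$(w^2+\eta^2)\Phi$ therefore gives $|\Phi|\le C$ for $|w|\le\eta/2.$

The probability measure $d\mu=n^py^{p-1}e^{-ny}\,dy/(p-1)!$ on $(0,\infty)$
satisfies $\int e^{-my}d\mu=(1+m/n)^{-p}.$ Hence
$$
T_n(z)=\int_0^\infty\Phi(ze^{\delta-y})\,d\mu(y)
$$
for $|z|<1.$ If $|w|<\eta/8,$ then $w+\delta-y$ has modulus at most $\eta/2$
or real part at most $-\eta/8.$ So the integral continues $T_n$ to
$|w|<\eta/8$ and is uniformly bounded there. \hfill $\Box$

\medskip
The {\sl weights} of a history are defined by $b_0=1$ and
$b_{m+1}=\rho|h_m|b_m.$ We call $H$ a {\sl peak history} if there is a peak
sequence along which $d_{n+m}\to u_m$ and $f_{n+m}\to h_m$ in $\ell^1$ for
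every $m.$ In that case $a_{n+m}/a_n\to b_m.$ By Vitali's theorem, $T_n$ and
$T_n^-$ converge on $\Omega$ and on $|z|>1$ respectively. The right side of
\eqref{split} tends to zero where these domains meet. So there is a
holomorphic function $T_H$ on $\mathbb C\setminus E$ with
\begin{equation}\label{reflect}
T_H(z)=\sum_{m\ge0}b_mz^m\quad(|z|<1),\qquad
T_H(z)=-\sum_{m<0}b_mz^m\quad(|z|>1).
\end{equation}
In the language of \cite{BS}, the weights are reflectionless off $E.$ If $E$
is not the whole circle, then $\mathbb C\setminus E$ is connected, and each of
the two series determines the other.

\begin{lem}\label{Exists}
If $E$ is not the whole circle, there is a peak history with $b_m\le1$ for
all $m.$
\end{lem}

{\it Proof.} As $A$ has radius $1,$ Lemma \ref{Peaks} supplies a peak
sequence. We may assume that $a_{n+m}/a_n\to b_m\in[0,1]$ for every $m.$ As
above, the two series in \eqref{reflect} continue each other. If some $b_m$
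were zero, all earlier ones would be, since $b_{m+1}\ge\rho b_m.$ A polynomial
in $1/z$ without constant term would then be holomorphic at $0$ with value
$1,$ which is impossible. Thus $|f_{n+m}|=a_{n+m+1}/(\rho a_{n+m})$ is bounded
for each $m,$ and so is $d_{n+m},$ by \eqref{mass}. Compactness gives a
subsequence converging to a history. \hfill $\Box$

\medskip
The shifts $H^{[k]}=(u_{m+k},h_{m+k})_m$ of a peak history are again peak
histories. We call a peak history $H$ {\sl tame} if the functions
$T_{H^{[k]}},$ $k\in\mathbb Z,$ are locally bounded on $\mathbb C\setminus E.$

\section{Continuation implies periodic stretches}

The last step of the next proof is modeled on the proof of Szeg\H{o}'s theorem
in \cite[Section 5]{BS}, where the argument is credited to Boas.

\begin{lem}\label{PeriodicLimit}
If $E$ is not the whole circle and there is a tame peak history, then there is
a peak history with periodic increments.
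\end{lem}

{\it Proof.} Let $H$ be tame. The derivative of $T_{H^{[k]}}$ at $0$ is
$\rho|h_k|.$ So the $|h_k|$ and the $u_k$ are bounded, and the closure of the
set of shifts of $H$ is compact in the product topology.

Every point $H^*=\lim_iH^{[k_i]}$ of this closure is a peak history. To see
this, exhaust $\Omega$ and $\{|z|>1\}$ by compact sets, and choose $\nu_i\ge i$
far along a peak sequence for $H^{[k_i]}.$ We can arrange that
$|\log a_{\nu_i}|<\nu_i/i,$ that the increments and profiles at $\nu_i+m$ are
within $1/i$ of their limits for $|m|\le i,$ and that $T_{\nu_i}$ and
$-T^-_{\nu_i}$ are within $1$ of $T_{H^{[k_i]}}$ on the respective $i$-th
compact sets. By tameness, $(\nu_i)$ is a peak sequence, and its limit is
$H^*.$

Let $X$ be a minimal non-empty closed shift-invariant subset of the closure.
The function $\lambda$ is shift-invariant, and it is upper semicontinuous
because it is an infimum of continuous functions. The subset of $X$ where it
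is largest is non-empty, closed and invariant. Hence $\lambda$ is constant on
$X.$

Suppose that no element of $X$ has periodic increments. By compactness, the
runs of zero increments have bounded length. Also, infinitely many increment
sequences occur in $X,$ so the number of their subwords of length $k$ is
unbounded in $k.$ Hence arbitrarily long subwords have two different
extensions to the right. Passing to a limit, we find $H',H''\in X$ with
$u'_m=u''_m$ for $m<0$ and $u'_0\ne u''_0.$ By Theorem \ref{Unique},
$h'_m=h''_m$ for $m\le0.$ So their weights agree for $m<0,$ and by
\eqref{reflect} they agree for all $m.$ In particular $|h_1'|=|h_1''|.$ Now
\eqref{mass} gives $u_0'=u_0'',$ a contradiction. \hfill $\Box$

\medskip
We next need to know how the generating function of a periodic boundary
changes when the boundary is moved to the right. For $\gamma\ge0,$ let
$$
B(z)=\sum_{n=0}^\infty\frac1{1+n(1+\gamma)}\binom{1+n(1+\gamma)}{n}z^n
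$$
be the power series solution of $B=1+zB^{1+\gamma}.$ Its coefficients are
positive and its radius is $\rho_\gamma.$ It converges at $\rho_\gamma$ if
$\gamma>0,$ and it equals $1/(1-z)$ if $\gamma=0.$

\begin{lem}\label{Translate}
Let $0=e_0\le e_1\le\cdots$ be integers with periodic increments and mean
width $\gamma.$ For $c\ge1,$ let $F_c$ be the generating function of the
boundary $c+\ue.$

{\rm (a)} For $0<r<\rho_\gamma,$ the ratio $F_c(r)/B(r)^c$ lies between two
positive constants independent of $c.$

{\rm (b)} Let $0<R\le\rho_\gamma.$ All but finitely many points of $|z|=R$
have a neighborhood to which every $F_c$ continues, and on which
$|F_c|\le CB(r_0)^c$ with $C$ and $r_0\in(0,R)$ independent of $c.$
\end{lem}

{\it Proof.} We follow \cite[Section 4]{KMSY}. The Appell relation
(\cite{Gessel}, \cite[Lemma 3.2]{KMSY}) is the formal identity
$\sum_m\LP_m(c+\ue)\,t^m(1-t)^{c+e_m}=1.$ Let $k$ be a period of the
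increments, and let $F_{c,j}$ consist of the terms of $F_c$ whose exponents
are congruent to $j$ modulo $k.$ Substitute $t=1-1/B(z),$ so that
$t(1-t)^\gamma=z.$ This gives
\begin{equation}\label{appell}
\sum_{j=0}^{k-1}B(z)^{\gamma j-e_j}F_{c,j}(z)=B(z)^c.
\end{equation}
The equation $(B-1)^k=z^kB^{k+k\gamma}$ shows that $B$ is algebraic and has no
zeros. By Lemma \ref{Growth}, all the functions in \eqref{appell} are
holomorphic for $|z|<\rho_\gamma.$ Setting $z=r$ proves (a).

Let $\xi$ be a primitive $k$-th root of unity. Replacing $z$ by $\xi^iz$ in
\eqref{appell} gives $k$ linear equations for the $F_{c,j}(z),$ whose matrix
at $z=0$ is the Vandermonde matrix $(\xi^{ij}).$ Hence
$$
F_c(z)=\sum_{i=0}^{k-1}Y_i(z)B(\xi^iz)^c,
$$
with algebraic functions $Y_i$ independent of $c.$ Let $|z_0|=R$ and
$z_0^k\ne R^k,$ and suppose that $z_0$ is not one of the finitely many
singularities of the $Y_i(z)$ and $B(\xi^iz).$ Then
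$|B(\xi^iz_0)|<B(R)\le\infty$ for all $i.$ So $|B(\xi^iz)|\le B(r_0)$ near
$z_0$ for some $r_0<R,$ and (b) follows. \hfill $\Box$

\begin{thm}\label{Drop}
Suppose that $E$ is not the whole circle, that there is a tame peak history,
and that $\us$ is not ultimately periodic. Then there are a peak sequence
$\nu,$ integers $M=M(\nu)\to\infty,$ a constant $\kappa>0,$ and a sequence
$\ue$ with periodic increments and mean width $\gamma'$ such that
$$
s_{\nu+m}=s_\nu+e_m\quad(0\le m<M),\qquad
a_{\nu+M}\le e^{-\kappa M}a_\nu,\qquad \rho<\rho_{\gamma'}.
$$
\end{thm}

{\it Proof.} Let $H$ be the history given by Lemma \ref{PeriodicLimit}, let
$\nu$ be its peak sequence, and put $e_m=u_0+\cdots+u_{m-1}.$ Let $M$ be the
least $m\ge0$ with $s_{\nu+m}\ne s_\nu+e_m.$ It exists because $\us$ is not
ultimately periodic, and it tends to infinity. Let $F_c$ and $B$ be as in
Lemma \ref{Translate}, for the mean width $\gamma'$ of $\ue.$ For a profile
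$g,$ put
$$
G_g(z)=\sum_{c\ge1}\bigl(g(c-1)-g(c)\bigr)F_c(\rho z).
$$

By \eqref{cut} and Fatou's lemma, the coefficient of $z^m$ in $G_{h_0}$ is at
most $b_m.$ So $G_{h_0}$ converges for $|z|<1,$ and therefore
$\rho\le\rho_{\gamma'}.$ By Lemma \ref{Translate}(a), $h_0(j)=O(B(r)^{-j})$ for
every $r\in(0,\rho).$ As $B(r)$ is strictly increasing, we have the strict
inequality $\lambda(h_0)<1/B(r)$ for every such $r.$ Choose $J$ and $\mu$ with
$h_0(J)^{1/J}<\mu<1/B(r).$ By \eqref{decay}, $f_\nu(j)\le\mu^j$ for $j\ge J$
and large $\nu.$ Thus $\sum_jf_\nu(j)B(r)^j$ is bounded along the peak
sequence, for every $r\in(0,\rho).$

By Lemma \ref{Translate}, there is now a small disc $V\subset\Omega,$ centered
on the unit circle, such that the $G_{f_\nu}$ are holomorphic and locally
bounded on $\Omega_0=\{|z|<1\}\cup V.$ The same is true of the $T_\nu.$ By
\eqref{cut} and \eqref{first},
$$
T_\nu(z)-G_{f_\nu}(z)
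=(s_{\nu+M}-s_\nu-e_M)\,\rho\,\frac{a_{\nu+M}}{a_\nu}\,z^{M+1}+O(z^{M+2}),
$$
and the first factor on the right is a non-zero integer. The simply connected
domain $\Omega_0$ properly contains the unit disc. So there is a conformal map
$\psi$ from a disc $|w|<R,$ with $R>1,$ onto $\Omega_0$ such that $\psi(0)=0$
and $\psi'(0)=1.$ Composition with $\psi$ preserves the leading coefficient.
Cauchy's estimate on $|w|=\sqrt R$ therefore gives
$a_{\nu+M}/a_\nu\le CR^{-M/2}.$ This is the second assertion, once finitely
many $\nu$ are discarded.

Finally, \eqref{cut} and Lemma \ref{Growth} give
$$
a_{\nu+M}/a_\nu\ge\rho^M\LP_M(1+\ue)=(\rho/\rho_{\gamma'})^Me^{o(M)}.
$$
Hence $\rho<\rho_{\gamma'}.$ \hfill $\Box$

\section{Nearly straight boundaries}

Let $\us$ be nearly straight. In this section constants depend only on $\us.$
For small $\eps>0,$ let $m(\eps)$ be the least $m\ge1$ with
$\Delta(m)<\eps m,$ and put $K=K(\eps)=m(\eps)+\lceil\eps^{-3}\rceil.$ This is
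a non-increasing function of $\eps.$ We have
$\log m(\eps)\le\sum_{m<m(\eps)}1/m,$ and $m<m(\eps)$ implies
$\eps\le\Delta(m)/m.$ Therefore
\begin{equation}\label{logK}
\int_0^1\log K(\eps)\,d\eps\le C+\sum_{m\ge1}\frac{\Delta(m)}{m^2}<\infty.
\end{equation}
For all $n\ge n_0(\eps)$ and all $m\ge-n-1,$ we also have
\begin{equation}\label{straight}
|s_{n+m}-s_n-\gamma m|\le\eps|m|+C_1K.
\end{equation}
Indeed, if $n$ and $n+m$ both exceed a threshold depending on $\eps,$ divide
the interval between them into blocks of length $m(\eps)$ and fewer than
$m(\eps)$ single steps. This case already shows that $\us$ has mean width
$\gamma,$ so $\rho=\rho_\gamma.$ If $n+m$ is below the threshold, then the left
side of \eqref{straight} is $o(n),$ while $|m|\sim n.$

\begin{lem}\label{Slow}
Suppose that $\gamma>0.$ For small $\eps,$ all $n\ge n_0(\eps)$ and all
$m\ge0,$
$$
|\log(a_{n+m}/a_n)|\le C(K+\eps m).
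$$
\end{lem}

{\it Proof.} Put $e_m=s_{n+m}-s_n.$ For the lower bound, let
$l=\lfloor(\gamma-\eps)K\rfloor.$ Take $\lceil K+C_1K/(\gamma-\eps)\rceil$
north steps, followed by blocks of $K$ north and $l$ east steps in arbitrary
order, followed by north steps. By \eqref{straight}, this is a
$(1+\ue)$-lattice path. Stirling's formula gives
$\binom{K+l}{K}\ge\rho^{-K}e^{-C\eps K}.$ Hence
$\LP_m(1+\ue)\ge\rho^{-m}e^{-C(K+\eps m)},$ and \eqref{cut} applies.

For the upper bound, define $q$ by $q/(1-q)=\gamma+2\eps.$ Let
$g_{-1}(j)=q^j$ and $g_{i+1}=U_{d_i}g_i,$ so that $f_n\preceq g_n.$ Let
$Z_1,Z_2,\ldots$ be independent random variables taking the value $i\ge0$ with
probability $(1-q)q^i.$ Their mean is $\gamma+2\eps.$ By induction on $n,$ the
sequence $g_n(j)$ is proportional to $q^jp_n(j),$ where
$$
p_n(j)=\Pr\bigl(j+Z_1+\cdots+Z_m\ge s_n-s_{n-m}\ \mbox{ for }1\le m\le n+1\bigr).
$$
Let $J=\lceil(C_1+C_2)K\rceil.$ By \eqref{straight} and Markov's inequality
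for fourth moments,
$$
1-p_n(J)\le\sum_{m\ge1}\frac{Cm^2}{(\eps m+C_2K)^4}
\le\frac{C}{\eps^3C_2K}\le\frac12
$$
if the constant $C_2$ is large enough. Hence
$f_n(j)\le g_n(j)/g_n(J)\le2q^{j-J}$ for $j\ge J.$ The bound
$f_n(j)\le2q^{j-J}$ is trivial for $j<J.$

Put $\mu=q+\eps.$ The binomial theorem gives
$$
\LP_m(j+1+\ue)\le\binom{j+e_m+m}{m}\le\mu^{-j-e_m}(1-\mu)^{-m}.
$$
By \eqref{cut},
$$
a_{n+m}/a_n\le2\eps^{-1}q^{-J}\rho^m\mu^{-e_m}(1-\mu)^{-m}.
$$
Since $\mu=\gamma/(1+\gamma)+O(\eps),$ we have
$\mu^\gamma(1-\mu)=\rho\,e^{O(\eps)}.$ The upper bound now follows from
\eqref{straight}. \hfill $\Box$

\medskip
{\it Proof of Theorem \ref{Main}.} The ultimately periodic case is
\cite[Theorem 1.1]{KMSY}. Suppose that $\us$ is not ultimately periodic and
that $E$ is not the whole circle. We claim that the history $H$ of Lemma
\ref{Exists} is tame.

If $\gamma=0,$ then $\rho=1$ and the weights are non-decreasing. So $b_m=1$
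for $m\ge0,$ and by \eqref{reflect} for all $m.$ The claim follows.

If $\gamma>0,$ Lemma \ref{Slow} gives
$b_{k+m}/b_k\le e^{C_3(K(\eps)+\eps|m|)}$ for all integers $k,m$ and all small
$\eps.$ So the $T_{H^{[k]}}$ are locally bounded off the unit circle. For
$|z|=e^x$ with $x\ne0$ small, take $\eps=|x|/(2C_3)$ in \eqref{reflect}. This
gives
$$
|T_{H^{[k]}}(z)|\le\exp\bigl(CK(|x|/(2C_3))\bigr).
$$
By \eqref{logK}, Levinson's theorem applies in the coordinate $\log z$ near
every point of the circle outside $E.$ This proves the claim.

Theorem \ref{Drop} now gives $\rho<\rho_{\gamma'}.$ But $\us$ contains
arbitrarily long stretches of $\ue$ arbitrarily far out, so \eqref{straight}
forces $\gamma'=\gamma.$ This contradicts $\rho=\rho_\gamma.$ \hfill $\Box$

\section{The dominant singularity}

We now drop the hypothesis on the shape of $\us.$ Because the coefficients are
positive, information about $A$ near the single point $1$ can take its place.

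\begin{lem}\label{Tame}
If some open arc containing $1$ meets $E$ in a countable set, then there is a
tame peak history.
\end{lem}

{\it Proof.} Take $H$ from Lemma \ref{Exists}. The distribution
$\sum b_me^{im\theta}$ is the limit of
$T_H(re^{i\theta})-T_H(e^{i\theta}/r)$ as $r\uparrow1,$ so it is supported on
$E.$ Choose a non-negative sequence $(\chi_m)$ with $\chi_0>0$ whose Fourier
series is a smooth function supported in the given arc. (Square the Fourier
coefficients of a narrow even bump function.) By Loomis's theorem, the
convolution $b*\chi$ is almost periodic. It is positive at $0,$ so it exceeds
a positive constant on a set of integers meeting every interval of some fixed
length. Since $b_m\le1$ and $\chi$ is summable, $b$ has the same property. The
inequality $b_{m+1}\ge\rho b_m$ then shows that $\inf b_m>0.$

Thus the weights of all shifts of $H$ are uniformly bounded, and
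$|T_{H^{[k]}}(z)|\le C/\bigl||z|-1\bigr|.$ By Levinson's theorem, $H$ is tame.
\hfill $\Box$

\begin{lem}\label{NoDrop}
Let $\nu$ be a peak sequence and let $M=M(\nu)\to\infty.$ Then
$$
\liminf M^{-1}\log(a_{\nu+M}/a_\nu)\ge0
$$
in each of the following cases.

{\rm (a)} Some open arc containing $1$ meets $E$ in a countable set, and
$M=o(\nu).$

{\rm (b)} The function $F$ continues to a sector as in Theorem \ref{Sector},
and $M\le\tau\nu.$ Here $\tau>0$ is a constant depending only on the sector.
\end{lem}

{\it Proof.} Suppose that $a_{\nu+M}\le e^{-2\kappa M}a_\nu$ along a
subsequence, with $\kappa>0.$ Choose $\beta\in(0,1/4)$ with
$\rho^{-3\beta}\le e^\kappa,$ and let $l=\lfloor\beta M\rfloor.$ Then
\begin{equation}\label{valley}
a_{\nu+m}\le e^{-\kappa M}a_\nu\qquad(M-3l\le m\le M).
\end{equation}
For a Laurent polynomial $Q(\zeta)=\sum q_m\zeta^m,$ put
$\Lambda(Q)=\sum q_ma_{\nu+m}/a_\nu$ and $\|Q\|=\sum|q_m|.$ We shall construct
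$Q$ for which two estimates of $\Lambda(Q)$ conflict.

Let $\eta>0$ be a small constant. Let $P_0$ be a fixed non-constant polynomial
with $P_0(0)=1$ and all its zeros on the unit circle. Both are chosen below.
Let $P$ be the least power of $P_0$ whose degree $r$ is at least $\eta M.$
Then $r\sim\eta M,$ and we may assume that $r\le l.$ Let $S$ be the sum of the
terms of degree less than $M-2l$ in the Taylor series of $1/P.$ Comparison
with $(1-\zeta)^{-r}$ shows that
$\|S\|\le\binom{M+r}{r}\le(6/\eta)^r.$ Moreover,
$$
PS=1-\zeta^{M-2l}P_1,\qquad \deg P_1<r,\qquad\|P_1\|\le(12/\eta)^r.
$$
Put
$$
\omega(\zeta)=\frac{2+\zeta+\zeta^{-1}}4=1+\frac{(\zeta-1)^2}{4\zeta},
\qquad Q=\omega^lPS.
$$
The coefficients of $\omega^l$ are non-negative and have sum $1,$ and its
constant term is at least $1/(2l+1).$ All exponents in $Q-\omega^l$ lie in the
range \eqref{valley}. So, if $\eta$ is small and $M$ is large,
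\begin{equation}\label{lower}
|\Lambda(Q)|\ge\frac1{2l+1}-(12/\eta)^re^{-\kappa M}\ge\frac1{4l+2}.
\end{equation}

For the upper estimate, fix a number $\vartheta<1$ before choosing $\eta,$ and
consider the open sets
\begin{eqnarray*}
V_1&=&\{z:\ |z|>e^{-\eta},\ |\omega(z)|<\vartheta\},\\
V_2&=&\{z:\ |z|>e^{-\eta},\ |\omega(z)|<e^\eta,\
|P_0(1/z)|<(2\eta^2)^{\deg P_0}\}.
\end{eqnarray*}
On both sets $|S(1/z)|\le(6e/\eta)^r.$ Hence $|Q(1/z)|$ is at most
$\vartheta^l(18e/\eta)^r$ on $V_1$ and at most $(12e^2\eta)^r$ on $V_2.$ If
$\eta$ is small, both bounds decay exponentially in $M.$

Let $\Gamma\subset\Omega$ and $\Gamma'\subset\{|z|>1\}$ be fixed closed curves
winding once around $0.$ Then
$$
2\pi i\,\Lambda(Q)=\int_\Gamma T_\nu(z)Q(1/z)\frac{dz}z
+\int_{\Gamma'}T^-_\nu(z)Q(1/z)\frac{dz}z.
$$
We shall choose the curves to have a common part $\Gamma_0,$ and to lie in
$V_1\cup V_2$ otherwise. Since $\nu$ is a peak sequence, the parts outside
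$\Gamma_0$ contribute an exponentially small amount. By \eqref{split}, the
contribution of $\Gamma_0$ is at most
\begin{equation}\label{common}
e^{o(\nu)}\max_{z\in\Gamma_0}|z^{-\nu}Q(1/z)|.
\end{equation}
To contradict \eqref{lower}, it remains to make \eqref{common} exponentially
small in $\nu.$

{\it Case} (a). Choose a closed arc centered at $1$ which meets $E$ in a
countable set $E_0.$ This set contains $1,$ by Pringsheim's theorem, and is
invariant under $z\mapsto1/z.$ Choose $\vartheta$ so that $|\omega|<\vartheta$
on the rest of the unit circle. By Fekete's theorem we can choose $P_0$ so
that $E_0\subset V_2.$ Cover $E$ by finitely many disjoint closed arcs in
$V_1\cup V_2$ whose endpoints are not in $E.$ Let $\Gamma'$ be the circle
$|z|=1+\eps.$ Obtain $\Gamma$ from it by moving the parts over these arcs to
radius $1-\eps$ and adding radial segments. For small $\eps$ the curves have
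the required properties. On $\Gamma_0$ we have $|z|=1+\eps$ and
$|Q(1/z)|\le e^{CM}=e^{o(\nu)},$ so \eqref{common} is exponentially small.

{\it Case} (b). Take $P_0=1-\zeta.$ Choose $\phi\in(\pi/3,\pi/2)$ with
$\phi>\pi-\alpha.$ For small $x_0,$ the domain $\Omega$ contains all points
$1+xe^{i\theta}$ with $0<x\le x_0$ and $\phi\le|\theta|\le\pi.$ This holds
because the segment from $0$ to such a point stays in the union of the unit
disc and the rescaled sector. By making $x_0$ smaller, we also have
$|\omega|<1$ at those points for which $|\theta|\le2\pi/3.$ Choose
$\vartheta$ so that $|\omega|<\vartheta$ on the two arcs $x=x_0,$
$\phi\le|\theta|\le2\pi/3,$ and on the part of the unit circle where
$|z-1|\ge x_0.$

Let $\Gamma_0$ consist of the two segments $z=1+xe^{\pm i\phi},$
$\eta^2\le x\le x_0.$ Join their inner ends along the circle $|z-1|=\eta^2,$
on the left for $\Gamma$ and on the right for $\Gamma'.$ This circle lies in
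$V_2.$ Join their outer ends within $V_1$ by following $|z-1|=x_0$ toward the
unit circle and then going round it, just inside for $\Gamma$ and just outside
for $\Gamma'.$ On $\Gamma_0$ we have, for large $M,$
$$
|Q(1/z)|\le(6x/\eta)^r\le e^{6xr/\eta}\le e^{7xM},\qquad
|z|^{-\nu}\le e^{-x\nu(\cos\phi)/2}.
$$
With $\tau=(\cos\phi)/28,$ the product is at most
$e^{-\eta^2\nu(\cos\phi)/4}.$ So \eqref{common} is exponentially small in this
case also. \hfill $\Box$

\medskip
{\it Proof of Theorem \ref{Mean}}(a). If the assertion fails, Lemma \ref{Tame}
and Theorem \ref{Drop} apply. By Lemma \ref{Growth}, $\log a_n=o(n)$ for all
$n.$ So $\kappa M\le\log(a_\nu/a_{\nu+M})=o(\nu+M),$ and $M=o(\nu).$ This
contradicts Lemma \ref{NoDrop}(a). \hfill $\Box$

\medskip
{\it Proof of Theorem \ref{Sector}.} If $\us$ is ultimately periodic, then $F$
is algebraic, and so it continues to a slit neighborhood of $\rho.$
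Conversely, suppose that $F$ continues to a sector with $\alpha>\pi/2$ and
that $\us$ is not ultimately periodic. The point $1$ is isolated in $E,$ so
Lemma \ref{Tame} applies. Let $\nu,$ $M$ and $\gamma'$ be as in Theorem
\ref{Drop}.

We claim that
\begin{equation}\label{spread}
\log a_N=o(N)\qquad\mbox{whenever }N/\nu\to y\in(1,\infty).
\end{equation}
Suppose that $\log a_N=o(N)$ for some sequence $N\sim y\nu,$ as is the case
for $y=1.$ Lemma \ref{Peaks} gives a peak sequence $n\sim y\nu.$ If
$N'\sim y'\nu$ with $y<y'<(1+\tau)y,$ then Lemma \ref{NoDrop}(b), applied to
$n$ and $N'-n,$ gives $\log a_{N'}\ge-o(N').$ The opposite bound holds because
$A$ has radius $1.$ Finitely many repetitions prove \eqref{spread}. The same
argument applies to any subsequence of $\nu.$

By Lemma \ref{NoDrop}(b), $M>\tau\nu$ for large $\nu.$ By \eqref{spread} with
$N=\nu+M,$ the ratio $M/\nu$ has no finite limit point. So $M/\nu\to\infty.$
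For each fixed integer $y\ge2$ and large $\nu,$ we then have
$s_{y\nu}\le(\gamma'+C/y)y\nu,$ with $C$ independent of $y.$ By
\eqref{spread} and \eqref{binom},
$$
1/\rho=\lim L_{y\nu}^{1/(y\nu)}\le1/\rho_{\gamma'+C/y}.
$$
Letting $y\to\infty$ gives $\rho\ge\rho_{\gamma'},$ contrary to Theorem
\ref{Drop}. \hfill $\Box$

\section{Exceptional boundaries}

A staircase with rapidly growing steps has a generating function which is
overconvergent in the sense of Ostrowski.

\begin{thm}\label{Example}
Let $1=n_0<n_1<\cdots$ be integers with $n_{j+1}/n_j\to\infty.$ Put $s_0=1,$
and $s_n=n_j$ for $n_j\le n<n_{j+1}.$ Then $\us$ is not ultimately periodic,
$\rho=1/2,$ and $F$ continues to the domain
$\{|z|<1,\ \mathrm{Re}\,z<1/2\}.$ In particular, $1/2$ is the only singular
point on the circle of convergence.
\end{thm}

{\it Proof.} The increments are unbounded, so $\us$ is not ultimately
periodic. Let $F^{[j]}$ be the generating function of the boundary
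$\min(s_n,n_j).$ Then $F^{[0]}=1/(1-z),$ and $F^{[j]}\to F$ coefficientwise.
Non-decreasing sequences with terms in $[x,s)$ have generating function
$(1-z)^{x-s}.$ Hence
$$
F^{[j]}(z)-F^{[j-1]}(z)
=z^{n_j}\bigl((1-z)^{-n_j}-(1-z)^{-n_{j-1}}\bigr)\sum(1-z)^{x},
$$
where the sum runs over the $L_{n_j}$ admissible sequences of length $n_j,$
and $x<n_{j-1}$ is the last term of the sequence. We have
$L_{n_j}\le\binom{n_j+n_{j-1}}{n_j}=e^{o(n_j)}.$ In the stated domain,
$1/2<|1-z|<2$ and $|z|<|1-z|.$ So the difference has modulus at most
$$
e^{o(n_j)}\max\bigl(|z|,|z/(1-z)|\bigr)^{n_j},
$$
and $F^{[j]}$ converges locally uniformly there. The domain contains the disc
$|z|<1/2,$ so $\rho\ge1/2.$ By \eqref{binom},
$L_{2n_j}\ge\binom{2n_j-1}{n_j},$ so $\rho\le1/2.$ \hfill $\Box$

\medskip
There are uncountably many such staircases, and none has a mean width. When a
mean width exists, a boundary whose generating function can be continued is
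determined by a finite amount of data.

\medskip
{\it Proof of Theorem \ref{Mean}}(b). Suppose that $\us$ has a mean width and
that $F$ continues across a point of $|z|=\rho.$ Then $F$ is holomorphic on a
simply connected domain of conformal radius greater than $\rho.$ Approximate
the Riemann map of this domain on a slightly smaller disc. We obtain a
polynomial $\psi$ over $\mathbb Q(i),$ with $\psi(0)=0$ and $|\psi'(0)|>\rho,$
such that $F\circ\psi$ is holomorphic on the unit disc and bounded there by an
integer $C.$ By Lemma \ref{Growth}, there is an $N$ such that
$L_n|\psi'(0)|^{n+1}>2C$ for all $n\ge N.$

There are countably many possible lists $(\psi,C,N,s_0,\ldots,s_{N-1}).$
Suppose that two boundaries with the same list first differ at an index
$n\ge N.$ Then \eqref{first} and Cauchy's estimate give
$L_n|\psi'(0)|^{n+1}\le2C,$ a contradiction. So each list belongs to at most
one boundary. \hfill $\Box$

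\section{Paths still open}

Theorem \ref{Mean} leaves room for countably many aperiodic boundaries which
have a mean width and whose generating functions can be continued across some
arc. We expect that there are none, but we have not proved this. Two things
are missing: a tame peak history, and a way to exclude the drop in Theorem
\ref{Drop} when it occurs over a distance $M=o(\nu).$

Our methods are analytic, and they give no information about the divergent
series which arise when $s_n/n$ is unbounded. Also, a natural boundary is
compatible with a non-linear algebraic differential equation, as theta
functions show. Does $F$ satisfy such an equation for some boundary which is
not ultimately periodic?

\makeatletter \renewcommand{\@biblabel}[1]{\hfill#1.}\makeatother

\end{document}
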